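\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{exm}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Solvability of PMC Dirichlet problems]{Necessary and sufficient conditions for prescribed mean curvature graphs with fixed boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
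\subjclass[2020]{Primary 53A10; Secondary 35J93, 35J25}

\begin{abstract}
We study the Dirichlet problem for graphs of prescribed mean curvature (PMC) over a bounded domain of an $n$-dimensional Riemannian manifold. H.~Zhou solved a class of such problems, monotone in the height, on sufficiently mean convex Nc-f domains. We remove the monotonicity, and for $n\le 7$ we prove that his two geometric hypotheses are necessary for the whole class to be solvable. In every dimension we characterize the domains on which the height-dependent term may grow at an Osgood rate, and we show that no domain allows a faster rate. For a single monotone equation satisfying Serrin's boundary inequality we prove, again in every dimension, that certain complete graphs over subdomains are the only obstruction to existence.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks which domains carry PMC graphs with arbitrary boundary values. Let $N$ be a smooth Riemannian manifold of dimension $n\ge2$. Let $\Omega\subset N$ be a connected open set with compact closure and nonempty $C^2$ boundary, with outward normal $\gamma$ and mean curvature $H_{\pa\Omega}=\dv\gamma$. For a function $u$ put
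\[
\omega=\sqrt{1+|Du|^2},\qquad \nu_u=\Big(-\frac{Du}{\omega},\frac1\omega\Big),\qquad H[u]=-\dv\Big(\frac{Du}{\omega}\Big).
\]
The upward normal $\nu_u$ takes values in the hemisphere bundle
\[
\cS=\{(x,\nu):\ \nu=(X,r)\in T_xN\times[0,1],\ |X|^2+r^2=1\}.
\]
The letter $r$ always denotes the vertical component of the normal under consideration, and a unit vector $\xi\in T_xN$ is identified with $(\xi,0)$. We look for $u\in C^2(\Omega)\cap C(\bar\Omega)$ with
\begin{equation}\label{DP}
H[u]=G(x,u,\nu_u)\ \text{ in }\Omega,\qquad u=\psi\ \text{ on }\pa\Omega .
\end{equation}
The substitution $u\mapsto-u$ replaces $G$ by $\check G(x,z,X,r)=-G(x,-z,-X,r)$. We use the same notation for functions of fewer variables. Our main case is
\begin{equation}\label{form}
G(x,z,\nu)=F(x,\nu)-r\,\phi(x,z,\nu),\qquad f:=F|_{r=0}.
\end{equation}
It contains the constant mean curvature equation, the Jang equation, the translator equation, and the minimal graph equation for metrics conformal to that of $N\times\R$. The boundary inequality of Serrin type for \eqref{form} is
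\begin{equation}\label{serrin}
H_{\pa\Omega}(x)\ge\max\{f(x,\gamma),\check f(x,\gamma)\}\qquad\text{on }\pa\Omega .
\end{equation}

In $\R^n$, such an inequality decides solvability for minimal and constant mean curvature graphs \cite{JS,Ser}. In general one also needs a height estimate. It was obtained from smallness or curvature assumptions by Bergner \cite{Ber}, Spruck \cite{Spr}, Casteras--Heinonen--Holopainen \cite{CHH} and Alvarez--S\'a Earp \cite{AS2}. For $G=G(x)$ the exact condition is the isoperimetric one of Giusti \cite{Giu}, which relies on the variational structure.

The closest work to ours is that of Zhou \cite{Z22}, which extends \cite{Z19,GZ}. Call a subset of $\bar\Omega$ an \emph{$f$-domain} if its boundary has mean curvature $f(x,\xi)$, where $\xi$ is the outward normal. For $n\ge8$ a small singular set is allowed; see Definition \ref{def:f}. Zhou calls $\Omega$ an \emph{Nc-f domain} if $\bar\Omega$ contains no $f$-domain and no $\check f$-domain. His main theorem \cite[Theorems 1.1 and 6.1]{Z22} solves \eqref{DP}--\eqref{form} on Nc-f domains satisfying \eqref{serrin}. It assumes that $F,\phi$ are at least $C^{1,\alpha}$, that $\pa_z\phi\ge0$, and that either $\phi$ is bounded or $\inf\pa_z\phi>0$. Examples in \cite{Z19,Z22} show that the Nc-f property cannot simply be dropped.

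Our first theorem replaces the structural hypotheses on $\phi$ by a one-sided bound and supplies the converse.

\begin{theorem}\label{thm:A}
Let $F$ be Lipschitz on $\cS$. Consider the following statements.
\begin{enumerate}
\item[(a)] $\Omega$ is an Nc-f domain and \eqref{serrin} holds.
\item[(b)] Problem \eqref{DP}--\eqref{form} has a solution for every $\psi\in C(\pa\Omega)$ and every locally Lipschitz $\phi$ such that $\sgn(z)\phi$ is bounded below.
\item[(c)] It has a solution for every $\psi\in C^2(\pa\Omega)$ and every constant $\phi$.
\end{enumerate}
If $n\le7$, the three statements are equivalent. If $n\ge8$, then {\rm(a)$\Rightarrow$(b)$\Rightarrow$(c)}, and {\rm(c)} implies \eqref{serrin} and excludes all $f$-domains and $\check f$-domains with $C^2$ boundary.
\end{theorem}

Every $\phi$ that is nondecreasing in $z$ is allowed in (b), and the solution is then unique. Solutions are $C^{3,\alpha}$ in $\Omega$ when $G$ is $C^{1,\alpha}$, by Schauder theory. So Theorem \ref{thm:A} contains Zhou's theorem.

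When $\sgn(z)\phi$ is unbounded below, the Nc-f property no longer suffices (Example \ref{ex:neck}), because sets without interior also obstruct existence. Write $\cK[q]=\dv(Dq/|Dq|)$ for the mean curvature of the level sets of $q$. A nonempty compact set $K\subset N$ is \emph{$f$-trapped} if
\[
\cK[q](x)\le f\big(x,Dq/|Dq|\big)
\]
whenever $q$ is $C^2$ near $x\in K$, $Dq(x)\ne0$, and $q|_K$ has a local maximum at $x$. This is a version of White's $(m,h)$-sets \cite{Whi} in which the bound depends on the normal. A \emph{growth function} is a continuous nondecreasing $g:[0,\infty)\to[1,\infty)$. It is an \emph{Osgood function} if $\int_0^\infty dz/g(z)=\infty$.

\begin{theorem}\label{thm:B}
Let $F$ be Lipschitz on $\cS$. For every $n\ge2$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\bar\Omega$ contains no $f$-trapped set and no $\check f$-trapped set, and \eqref{serrin} holds.
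\item[(b)] Problem \eqref{DP}--\eqref{form} has a solution for every $\psi\in C(\pa\Omega)$ and every locally Lipschitz $\phi$ with $\sgn(z)\phi\ge-g(|z|)$ for some Osgood function $g$.
\item[(c)] It has a solution for every $\psi\in C^2(\pa\Omega)$ and $\phi=\lambda\sqrt{1+z^2}$, for every $\lambda\in\R$.
\end{enumerate}
If a growth function $g$ is not an Osgood function, then on every $\Omega$ the problem with $\phi=-g(|z|)-\max|F|$ and a large constant $\psi$ has no solution.
\end{theorem}

These two theorems concern families of equations. One particular equation may well be solvable on a domain that is not Nc-f (Example \ref{ex:ball}). Our third theorem says exactly when. For a function $h$ on $\cS$, a \emph{cap for $h$} is a function $v\in C^2(U)$ on a nonempty open set $U\subset\Omega$ such that
\[
H[v]\le h(x,\nu_v)\ \text{ in }U,\qquad v(x)\to-\infty\ \text{ as }x\to\pa U .
\]

\begin{theorem}\label{thm:C}
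Let $n\ge2$, let $G$ be locally Lipschitz and nonincreasing in $z$, and let $\psi\in C(\pa\Omega)$ satisfy
\begin{equation}\label{serrinG}
H_{\pa\Omega}\ge G(x,\psi,\gamma)\quad\text{and}\quad H_{\pa\Omega}\ge-G(x,\psi,-\gamma)\qquad\text{on }\pa\Omega .
\end{equation}
Then \eqref{DP} has a solution if and only if, for some $k\ge0$, neither $G(\cdot,k,\cdot)$ nor $\check G(\cdot,k,\cdot)$ has a cap. The solution is unique.
\end{theorem}

The obstructing cap can be taken to solve an equation and to lie over a domain with prescribed boundary mean curvature (Theorem \ref{thm:alt}). For translator type equations this yields two critical speeds (Corollary \ref{cor:speed}). The existence parts of all three theorems are cases of Theorem \ref{thm:main}. We leave one point open: whether, for $n\ge8$, statement (c) of Theorem \ref{thm:A} also excludes singular $f$-domains.

We now describe the method and its sources. The blow-up of regularized graphs is due to Schoen--Yau \cite{SY}, and its treatment by almost minimizing boundaries is due to Eichmair \cite{Eic}. From \cite{Z22} we take the idea of a regularizing term proportional to $r$, which permits equality in \eqref{serrin}. We normalize the graphs at their highest point, so that the limit is a complete graph rather than a cylinder. The resulting alternative is an analogue of the one between Dirichlet and ergodic problems for viscous Hamilton--Jacobi equations \cite{LL,BPT,BDL}. For Osgood growth we reparametrize the height and find a trapped set in a half-relaxed limit, in the sense of Barles--Perthame \cite{BP}. The converse statements come from explicit barriers built on an $f$-domain or a trapped set. The necessity of \eqref{serrin} adapts Serrin's barriers of infinite slope \cite{Ser}; see \cite{AS1} for earlier Riemannian results of this kind.

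Section \ref{sec:pre} fixes the notation, and Section \ref{sec:aux} solves an auxiliary problem. Section \ref{sec:height} contains the two height estimates. Section \ref{sec:nec} gives examples and the nonexistence results. The theorems above are proved in Section \ref{sec:main}. Appendix \ref{app} contains a gradient estimate and a boundary barrier.

\section{Preliminaries}\label{sec:pre}

Only a neighborhood of $\bar\Omega$ matters. After doubling a smooth compact neighborhood and cutting off the data, we assume that $N$ is closed and connected. We write $D$ and $\bar D$ for the connections of $N$ and $N\times\R$, and $\cS$ carries the Sasaki metric.

Let $d$ be the signed distance to $\pa\Omega$, positive in $\Omega$. It is $C^2$ near $\pa\Omega$, and $D^2d(Dd,\cdot)=0$ there. If $y\in\pa\Omega$ is the point nearest to $x$, the Riccati equation gives
\begin{equation}\label{ric}
-\Delta d(x)=H_{\pa\Omega}(y)+O(|d(x)|).
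\end{equation}

\begin{Def}
We say that $G$ \emph{has constant $L$} on an interval $I$ if, for heights in $I$, it is $L$-Lipschitz, $|G|\le L$, and
\begin{equation}\label{adm}
G(x,z',\nu)-G(x,z,\nu)\le L\,r\,(z'-z)\qquad\text{for } z\le z' .
\end{equation}
It is \emph{admissible} if it has a constant on each compact interval.
\end{Def}

All the functions $G$ in Theorems \ref{thm:A}--\ref{thm:C} are admissible, and $\check G$ is admissible when $G$ is. We use two forms of the maximum principle.

\begin{lem}\label{lem:touch}
Let $Q$ be $C^2$ near a point $p$ of the graph $\Sigma$ of $u\in C^2$, with $Q_z(p)>0$. Put $W=|\bar DQ(p)|$. If $Q|_\Sigma$ has a local minimum at $p$, then at that point
\[
\nu_u=\bar DQ/W,\qquad W\,H[u]\le\tr_{\nu_u^\perp}\bar D^2Q .
\]
At a local maximum the inequality is reversed. In particular, $\nu_u=\nu_w$ and $H[u]\ge H[w]$ at a local maximum of $u-w$.
\end{lem}
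\begin{proof}
Use $\Delta_\Sigma Q=\tr_{\nu_u^\perp}\bar D^2Q-H[u]\la\bar DQ,\nu_u\ra$. For the last assertion take $Q=z-w(x)$.
\end{proof}

\begin{lem}\label{lem:smp}
If $G$ is locally Lipschitz and nonincreasing in $z$, then \eqref{DP} has at most one solution. If $h$ is Lipschitz on $\cS$ and some bounded $w\in C^2(\Omega)$ satisfies $H[w]\ge h(x,\nu_w)$, then $h$ has no cap.
\end{lem}
\begin{proof}
A subsolution minus a supersolution satisfies a linear elliptic inequality with locally bounded coefficients, to which Hopf's principle \cite[Theorem 3.5]{GT} applies. This gives uniqueness. If $v$ were a cap, then $v-w$ would attain its maximum in $U$ and so be constant on a component of $U$. This is impossible, since $v\to-\infty$ at the boundary of that component.
\end{proof}

Let $P$ denote perimeter. A set $E$ is a \emph{$\Lambda$-perimeter minimizer} in an open set $O'$ if
\[
P(E,O)\le P(E',O)+\Lambda|E\triangle E'|\qquad\text{whenever } E\triangle E'\Subset O\Subset O'.
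\]
We identify such sets when they differ by a null set, and $\pa E$ means the support of the perimeter measure. For the following standard facts see \cite{Tam} and \cite[Theorems 21.14, 26.3, 26.5, 26.6, 28.1]{Mag}. The Riemannian setting is discussed in \cite[Appendix A]{Eic}.

\begin{theorem}\label{thm:gmt}
Let $E_j$ be $\Lambda$-perimeter minimizers in an open subset of an $m$-dimensional manifold, converging in $L^1_{\rm loc}$ to $E$. Then $E$ is a $\Lambda$-perimeter minimizer. The boundary of any such minimizer is a $C^{1,\alpha}$ hypersurface outside a closed singular set, which is empty if $m\le7$ and has dimension at most $m-8$ otherwise. Near a regular point of $\pa E$, the boundaries $\pa E_j$ are, for large $j$, graphs converging to $\pa E$ in $C^1$.
\end{theorem}

\begin{Def}[after {\cite[Definition 5.1]{Z22}}]\label{def:f}
An \emph{$f$-domain} is a set $E\subset\bar\Omega$ of positive volume with two properties. Near each point of $\pa E$ it is a $\Lambda$-perimeter minimizer in $N$ for some $\Lambda$. The regular part of $\pa E$ is $C^{2,\alpha}$ and has mean curvature $f(x,\xi)$ with respect to its outward normal $\xi$.
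\end{Def}

For $n\le7$ an $f$-domain is therefore an open subset of $\Omega$ with $C^{2,\alpha}$ boundary.

\section{An auxiliary Dirichlet problem}\label{sec:aux}

Here we solve \eqref{DP} when large constants are barriers. For strictly monotone $G$, compare \cite[Theorem 4.1]{Z22}. We replace the Perron method used there by a penalization outside $\Omega$. This needs no monotonicity and keeps the two inequalities in \eqref{serrinG} separate.

\begin{theorem}\label{thm:aux}
Let $G$ be admissible and $a\le0\le b$. Suppose that $G(x,z,\pa_z)<0$ for $z>b$ and $G(x,z,\pa_z)>0$ for $z<a$, for all $x\in N$. Let $\psi:\pa\Omega\to[a,b]$ be continuous. Then $H[u]=G(x,u,\nu_u)$ has a solution $u\in C^2(\Omega)$ with $a\le u\le b$ and the following boundary behavior.
\begin{enumerate}
\item If the first inequality in \eqref{serrinG} holds on $\pa\Omega$, then $\limsup_{x\to y}u(x)\le\psi(y)$ for all $y\in\pa\Omega$.
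\item If the second holds on $\pa\Omega$, then $\liminf_{x\to y}u(x)\ge\psi(y)$ for all $y\in\pa\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend $\psi$ to a continuous map $N\to[a,b]$, and take smooth $\psi_j:N\to[a,b]$ converging uniformly to $\psi$. The functions
\[
G_j(x,z,\nu)=G(x,z,\nu)-j\dist(x,\Omega)\,(z-\psi_j(x))
\]
are admissible and satisfy the same sign conditions as $G$.

\emph{Step 1: a solution on $N$.} Fix $j$. For $v\in C^{1,1/2}(N)$ let $Tv=w\in C^{2,1/2}(N)$ be the unique solution of the linear equation
\[
-\Delta w+\omega_v^{-2}D^2w(Dv,Dv)+w=\omega_v\,G_j(x,v,\nu_v)+v .
\]
By the Schauder estimates, $T$ is continuous and compact on $C^{1,1/2}(N)$. For $t\in[0,1]$ the equation $u=tTu$ reads
\[
H[u]=t\,G_j(x,u,\nu_u)-(1-t)\,r\,u .
\]
Evaluating it at the extrema of $u$ gives $a\le u\le b$. Lemma \ref{lem:grad} then bounds $u$ in $C^2(N)$ independently of $t$. By the Leray--Schauder theorem \cite[Theorem 11.3]{GT}, there is $u_j:N\to[a,b]$ with $H[u_j]=G_j(x,u_j,\nu_{u_j})$.

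Over $\Omega$ we have $G_j=G$. By Lemma \ref{lem:grad}, a subsequence of $u_j$ converges in $C^2_{\rm loc}(\Omega)$ to a solution $u$.

\emph{Step 2: boundary values.} By symmetry it suffices to prove (1). Given $\eps\in(0,1)$, take a smooth $\vp$ with $\psi<\vp<\psi+\eps$ on $N$. By \eqref{adm} with $r=0$, we have $G(y,\vp,\gamma)\le H_{\pa\Omega}$ on $\pa\Omega$. Let $w$ and $d_0$ be given by Lemma \ref{lem:bar} for $\vp$ and the interval $[a,b+1]$. Interpolating between $w$ and $\vp$ just outside $\bar\Omega$, we extend $w$ to a $C^2$ function on $\{d\le d_0\}$ with $w>\psi$.

Consider the compact set $Y=\{(x,z):d(x)\le d_0,\ w(x)\le z\le b\}$. Its closed subset on which $H[w]\le G(x,z,\nu_w)$ has no point over $\bar\Omega$, by Lemma \ref{lem:bar}. Also, $z-\psi_j$ is bounded below on $Y$ by a positive constant for large $j$. Hence $H[w]>G_j(x,z,\nu_w)$ on $Y$ for large $j$.

By Lemma \ref{lem:touch}, $u_j-w$ has no positive maximum in $\{d<d_0\}$, and it is negative on $\{d=d_0\}$. So $u_j\le w$, and therefore $u\le w$ near $\pa\Omega$. This gives $\limsup_{x\to y}u(x)\le\psi(y)+\eps$.
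\end{proof}

\section{Height estimates}\label{sec:height}

In this section $h$ is a Lipschitz function on $\cS$ and $f=h|_{r=0}$.

\subsection{The blow-up process}

\begin{theorem}\label{thm:alt}
Suppose $H_{\pa\Omega}\ge f(\cdot,\gamma)$. Then exactly one of the following holds.
\begin{enumerate}
\item There are $\eps>0$ and a bounded $w\in C^2(\Omega)$ with $H[w]\ge h(x,\nu_w)+\eps r$.
\item There are $c\ge0$ and a cap $v:U\to\R$ for $h$ such that $H[v]=h(x,\nu_v)-cr$ and $U$ is an $f$-domain.
\end{enumerate}
In particular, {\rm(1)} holds if and only if $h$ has no cap. This is the case when $\bar\Omega$ contains no $f$-domain.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:smp}, (1) excludes all caps. We assume that (1) fails and prove (2). Put $\mu=\max|h|$ and
\[
\beta_j(z)=\max\{-z,0\}+\frac{j-z}{j^2}.
\]
Apply Theorem \ref{thm:aux} to $h+\beta_j(z)r$ with $a=-\mu$, $b=j+\mu j^2$ and $\psi=0$. We obtain $u_j\in C^2(\Omega)$ with
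\[
H[u_j]=h+\beta_j(u_j)r,\qquad -\mu\le u_j\le j+\mu j^2,\qquad \limsup_{x\to\pa\Omega}u_j\le0 .
\]
In particular $|H[u_j]|\le3\mu+1$. Let $m_j=\sup u_j$. If $m_j<j$, then $u_j$ satisfies (1). Hence $m_j\ge j$, and $m_j$ is attained at some $x_j\in\Omega$. Passing to a subsequence, $c_j=(m_j-j)/j^2$ converges to some $c\in[0,\mu]$. The functions $v_j=u_j-m_j\le0$ satisfy
\begin{equation}\label{vj}
H[v_j]=h(x,\nu_{v_j})-(c_j+j^{-2}v_j)\,r\qquad\text{where } v_j\ge-m_j .
\end{equation}
On each compact interval of heights, the right side has a constant independent of $j$.

\emph{Step 1: the cap.} Fix $R\ge1$ and let $j$ be large. Lemma \ref{lem:grad} with $\ell=R$ shows that the functions $\max\{v_j,-R\}$ are locally Lipschitz in $\Omega$, uniformly in $j$. By a diagonal argument, a subsequence of $v_j$ converges to a continuous $v:\Omega\to[-\infty,0]$, locally uniformly after truncation at any level $-R$. On the open set $U=\{v>-\infty\}$ the convergence is in $C^2_{\rm loc}$, again by Lemma \ref{lem:grad}. So $H[v]=h-cr$ in $U$.

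Let $w_R$ be the barrier of Lemma \ref{lem:bar} for \eqref{vj}, with $\vp\equiv-R$ and the interval $[-R,0]$. It does not depend on $j$. For large $j$, the function $v_j-w_R$ is negative near both ends of the collar $\{0<d<d_0\}$. By Lemma \ref{lem:touch} it has no positive maximum in the collar. Thus $v_j\le w_R$ there.

Taking $R=1$ shows that the points $x_j$ stay in a compact subset of $\Omega$. So $\max v=0$ and $U\ne\emptyset$. Letting $R\to\infty$ shows that $v\to-\infty$ at $\pa\Omega$. By continuity the same holds at $\pa U\cap\Omega$. Hence $v$ is a cap.

\emph{Step 2: almost minimality.} We use the calibration argument of \cite[Example A.1]{Eic} and \cite[Lemma 2.11]{Z22}. Let $V_j\subset\Omega\times\R$ be the subgraph of $v_j$, and let $O=N\times(-R,R)$ with $R<m_j$. The set $\{v_j\ge-R\}$ is compact in $\Omega$, so it lies in $\{d>\delta\}$ for some small $\delta>0$. Put $Z=\{d>\delta\}\times\R$ and let $E\triangle V_j\Subset O$.

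The unit field $\nu_{v_j}$ on $\Omega\times\R$ has divergence $H[v_j]$ and is the outward normal of $V_j$ in $O$. A fixed cutoff of $-Dd$ has length at most $1$, has bounded divergence, and is the outward normal of $Z$. The divergence theorem for these two fields gives
\begin{align*}
P(V_j,O)&\le P(E\cap Z,O)+\Lambda\,|(E\triangle V_j)\cap Z|,\\
P(Z,O)&\le P(E\cup Z,O)+\Lambda\,|(E\triangle V_j)\setminus Z|,
\end{align*}
with $\Lambda$ independent of $j$, $R$ and $\delta$. Add these inequalities and use $P(E\cap Z,O)+P(E\cup Z,O)\le P(E,O)+P(Z,O)$. It follows that $V_j$ is a $\Lambda$-perimeter minimizer in $O$.

By Theorem \ref{thm:gmt}, the subgraph $V$ of $v$ is a $\Lambda$-perimeter minimizer in $N\times\R$. So is $U\times\R$, the limit of the translates $V+s\pa_z$ as $s\to+\infty$. Now replace $U\times(-R,R)$ by $E'\times(-R,R)$ for a competitor $E'\subset N$, divide the minimality inequality by $2R$, and let $R\to\infty$. This shows that $U$ is a $\Lambda$-perimeter minimizer in $N$.

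\emph{Step 3: the mean curvature of $\pa U$.} Near a regular point of $\pa U\times\R$, the graphs of $v+s$ converge to this cylinder in $C^1$, by Theorem \ref{thm:gmt}. Their normals therefore converge to $(\xi,0)$, where $\xi$ is the outward normal of $U$. So their mean curvatures $h-cr$ converge uniformly to $f(x,\xi)$. Passing to the limit in the weak form of the equation, the regular part of $\pa U$ has weak mean curvature $f(x,\xi)$. It is $C^{1,\alpha}$ and $f$ is Lipschitz, so it is $C^{2,\alpha}$ by Schauder theory. Thus $U$ is an $f$-domain.
\end{proof}

\subsection{Osgood growth}

\begin{theorem}\label{thm:osg}
Suppose that $\bar\Omega$ contains no $f$-trapped set. Let $g$ be an Osgood function and $k\ge0$. Then there is a constant $M$ such that $u\le M$ for every $u\in C^2(\Omega)\cap C(\bar\Omega)$ with
\[
H[u]\le h(x,\nu_u)+g(u)\,r\ \text{ in }\{u>k\},\qquad u\le k\ \text{ on }\pa\Omega .
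\]
\end{theorem}

\begin{proof}
Let $p(z)=\int_z^{z+1}dt/g(t)$. Then $p$ is $C^1$, $0<p\le1/g\le1$, $|p'|\le1$, and $\int^\infty p=\infty$. Put $\Gamma(z)=\int_k^zp$ for $z\ge k$ and $\Gamma(z)=0$ for $z\le k$.

Suppose that $u_j$ satisfy the hypotheses and $\max u_j\to\infty$. Then $T_j=\Gamma(\max u_j)\to\infty$. Extended by zero, $w_j=\Gamma(u_j)/T_j$ is a continuous function $N\to[0,1]$ with maximum $1$. The function
\[
\bar w(x)=\limsup_{j\to\infty,\ x'\to x}w_j(x')
\]
is upper semicontinuous, and $K=\{\bar w=1\}$ is a nonempty compact subset of $\bar\Omega$. We show that $K$ is $f$-trapped, contrary to the hypothesis.

If it is not, the defining inequality fails for some $q$ and $x_0\in K$. Subtract $q(x_0)+\dist(\cdot,x_0)^4$ from $q$. There are then a small closed ball $B$ around $x_0$ and $\eps>0$ such that $q(x_0)=0$, $q<0$ on $K\cap\pa B$, and
\begin{equation}\label{fail}
Dq\ne0,\qquad\cK[q]\ge f(x,Dq/|Dq|)+\eps\qquad\text{on }B .
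\end{equation}
The compact set $\pa B\cap\{q\ge0\}$ misses $K$. So we can fix $\sigma>0$ so small that $\max_{\pa B}(\bar w+\sigma q)<1$ and $\sigma|q|\le\frac12$ on $B$.

Since $\bar w(x_0)=1$, along a subsequence the maximum of $w_j+\sigma q$ over $B$ is at least $1-o(1)$. It is therefore attained at an interior point $x_j$, and $w_j(x_j)>0$. Hence $x_j\in\Omega$ and $u_j(x_j)>k$.

Apply Lemma \ref{lem:touch} at $(x_j,u_j(x_j))$ to $Q=\sigma q(x)+\Gamma(z)/T_j$. Here
\[
\bar DQ=(\sigma Dq,\ p/T_j),\qquad\bar D^2Q=\sigma D^2q+(p'/T_j)\,dz^2 .
\]
As $j\to\infty$, we obtain at $x_j$
\[
\nu_{u_j}=\frac{Dq}{|Dq|}+o(1),\qquad H[u_j]\ge\cK[q]-o(1),\qquad g(u_j)\,r\le\frac{1}{T_j\,\sigma|Dq|}=o(1).
\]
Thus $\cK[q]\le f(x_j,Dq/|Dq|)+o(1)$ at $x_j$, which contradicts \eqref{fail}.
\end{proof}

\section{The Nc-f property and trapped sets}\label{sec:nec}

In this section $F$ is Lipschitz on $\cS$ and $f=F|_{r=0}$.

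\subsection{Examples}

\begin{exm}
Let $\bar\Omega$ lie in an open ball $B_R(y)$ of a Cartan--Hadamard manifold, and let $|f|\le(n-1)/R$. Given a nonempty compact $K\subset\bar\Omega$, we may move $y$ slightly so that $K\ne\{y\}$. At a maximum of $q=\dist(\cdot,y)$ on $K$ we have $\cK[q]>(n-1)/R$. So there are no trapped sets, and \eqref{serrin} alone is equivalent to statement (b) of Theorem \ref{thm:B}.
\end{exm}

\begin{exm}\label{ex:neck}
Let $F=0$, let $(M,\sigma)$ be a closed connected manifold, and let $\Omega=M\times(-1,1)$ with the metric $\cosh^2t\,(\sigma+dt^2)$. This is a mean convex Nc-f domain \cite[Example 5.4]{Z22}. The minimal slice $M\times\{0\}$ is $f$-trapped, since $\tr_{TM}D^2q\le0$ at a local maximum of $q$ on it. So on this domain statement (b) of Theorem \ref{thm:A} holds, while statement (c) of Theorem \ref{thm:B} fails.
\end{exm}

\begin{exm}\label{ex:ball}
Let $G=F\equiv1$ and let $\Omega\subset\R^n$ be the ball of radius $n-1$ about the origin. Then $\Omega$ is itself an $f$-domain. But $\sqrt{n^2-|x|^2}$ is a bounded solution of the equation, so neither $G$ nor $\check G$ has a cap. Theorem \ref{thm:C} therefore includes this classical borderline case of \cite{Ser}, which the Nc-f property misses.
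\end{exm}

\subsection{The Nc-f property and the boundary inequality are necessary}

\begin{pro}\label{pro:cap}
Let $E\subset\Omega$ be a nonempty open set with $C^2$ boundary and outward normal $\xi$, and suppose $H_{\pa E}\le f(\cdot,\xi)$. Then $F+\lambda r$ has a cap for all large $\lambda$. Consequently $H[u]=F+\lambda r$ has no bounded solution in $\Omega$ for these $\lambda$.
\end{pro}

\begin{proof}
Let $\rho\in C^2(E)$ be positive and equal to $\dist(\cdot,\pa E)$ near $\pa E$. Put $v=\log\rho$. Near $\pa E$ we have $\nu_v=(-D\rho,\rho)/\sqrt{1+\rho^2}$. By \eqref{ric} for $E$,
\[
H[v]=\frac{-\Delta\rho}{\sqrt{1+\rho^2}}+\frac{\rho}{(1+\rho^2)^{3/2}}\le f(x,-D\rho)+C\rho\le F(x,\nu_v)+C'r .
\]
On the remaining compact part of $E$, the function $H[v]$ is bounded and $r$ has a positive lower bound. So $v$ is a cap for $F+\lambda r$ when $\lambda$ is large. The last assertion follows from Lemma \ref{lem:smp}.
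\end{proof}

\begin{pro}\label{pro:serrin}
Suppose $H_{\pa\Omega}(y)<f(y,\gamma(y))$ at some $y\in\pa\Omega$. Then there are $\lambda>0$ and $\psi\in C^\infty(N)$ such that no $u\in C^2(\Omega)\cap C(\bar\Omega)$ with $u=\psi$ on $\pa\Omega$ satisfies $H[u]\ge F(x,\nu_u)+\lambda r$.
\end{pro}

\begin{proof}
Choose a small closed ball $B$ around $y$ and a large $A$ such that $H_{\pa\Omega}+2A^{-2}<f(\cdot,\gamma)$ on $B\cap\pa\Omega$. Let $\rho\in C^2(\bar\Omega)$ be positive in $\Omega$ and equal to $d$ near $\pa\Omega$. Let $\eta\ge0$ be smooth with zero set $B$, and put $q=\rho+\eta$. The zero set of $q$ in $\bar\Omega$ is $B\cap\pa\Omega$, and there $q$ agrees with $d$ to second order.

For $\delta\ge0$ let $v_\delta=A\sqrt{q-\delta}$ on $\{q\ge\delta\}$. With $J^2=|Dq|^2+4A^{-2}(q-\delta)$ we have
\[
\nu_{v_\delta}=\frac{(-Dq,\ 2A^{-1}\sqrt{q-\delta})}{J},\qquad
H[v_\delta]=-\frac{\Delta q}{J}+\frac{D^2q(Dq,Dq)+2A^{-2}|Dq|^2}{J^3}.
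\]
For small $\delta_0$ these expressions are continuous on the compact set
\[
Y=\{(x,\delta)\in\bar\Omega\times[0,\delta_0]:q(x)\ge\delta\}.
\]
Where $q=\delta=0$ they equal $\gamma$ and $H_{\pa\Omega}+2A^{-2}$. After decreasing $\delta_0$, we thus have $H[v_\delta]<F(x,\nu_{v_\delta})$ at all points of $Y$ with $q=\delta$, that is, wherever $r=0$. By compactness there is $\lambda>0$ with $H[v_\delta]<F+\lambda r$ on all of $Y$.

Put $C=A\sqrt{\max q}$, and choose $\psi$ supported in $B$ with $\psi(y)<-C$. Suppose $u$ is as in the statement. For $\delta\in(0,\delta_0]$ consider a maximum point of $v_\delta-u$ on $\{q\ge\delta\}$. It is not in $\Omega\cap\{q>\delta\}$, by Lemma \ref{lem:touch}. It is not in $\Omega\cap\{q=\delta\}$, where $v_\delta$ has slope $+\infty$ in the direction $Dq$. So it lies in $\pa\Omega\setminus B$, where $u=0$.

It follows that $u\ge v_\delta-C\ge-C$ on $\{q\ge\delta\}$. Letting $\delta\to0$ gives $u\ge-C$ in $\Omega$, which contradicts $u(y)<-C$.
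\end{proof}

\subsection{Trapped sets obstruct linear growth}

A trapped set has no regularity and may meet $\pa\Omega$. The next two lemmas deal with these two difficulties.

\begin{lem}\label{lem:dist}
Let $K$ be $f$-trapped and $\rho=\dist(\cdot,K)$. Let $\rho_0=\rho(x_0)$ be positive and less than the injectivity radius of $N$. Suppose that $\vp$ is $C^2$ near $x_0$, $\vp\le\rho$, and $\vp(x_0)=\rho_0$. Then $\xi=D\vp(x_0)$ is a unit vector, and at $x_0$
\[
D^2\vp(\xi,\xi)\le0,\qquad\tr_{\xi^\perp}D^2\vp\le f(x_0,\xi)+C\rho_0 ,
\]
where $C$ depends only on $N$ and $f$.
\end{lem}

\begin{proof}
Let $c:[0,\rho_0]\to N$ be a unit speed geodesic from a nearest point $y\in K$ to $x_0$. Since $\vp$ touches $\dist(\cdot,y)$ from below at $x_0$, we have $\xi=\dot c(\rho_0)$ and $D^2\vp(\xi,\xi)\le0$.

Let $\Pi_t$ be parallel transport along $c$. For small $e\in T_yN$, the velocity of the curve $t\mapsto\exp_{c(t)}(\Pi_te)$ is the end value of a Jacobi field with initial value $\dot c(t)$ and initial derivative $0$, along a geodesic of length $|e|$. So the curve has speed at most $1+C_1|e|^2$, where $C_1$ depends only on $N$. Define
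\[
q(\exp_ye)=\vp(\exp_{x_0}\Pi_{\rho_0}e)-C_1\rho_0|e|^2 .
\]
The speed bound and $\vp\le\rho$ give $q\le\rho_0=q(y)$ on $K$ near $y$. Moreover $Dq(y)=\dot c(0)$. Hence
\[
\tr_{\xi^\perp}D^2\vp-2(n-1)C_1\rho_0=\cK[q](y)\le f(y,\dot c(0)).
\]
Since $f$ is Lipschitz, the lemma follows.
\end{proof}

\begin{lem}\label{lem:hopf}
Suppose $H_{\pa\Omega}\ge f(\cdot,\gamma)$. If an $f$-trapped set $K\subset\bar\Omega$ meets a component $S$ of $\pa\Omega$, then $H_{\pa\Omega}=f(\cdot,\gamma)$ on all of $S$.
\end{lem}

\begin{proof}
If $S\subset K$, test with $q=-d$. We exclude the other case by Hopf's argument. Choose $y_0\in S\setminus K$ close to $K\cap S$, and let $y\in K\cap S$ be nearest to $y_0$. The function $\zeta=-\dist(\cdot,y_0)-\dist(\cdot,y)^2$ is smooth on a small closed ball $B$ around $y$. It has a strict maximum over $K\cap S$ at $y$. The short geodesic from $y$ to $y_0\in S$ is not normal to $S$, so $D\zeta(y)$ has a nonzero component tangent to $S$.

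Let $\eta=e^{a\zeta}$ with $a>0$, and for small $t>0$ let $x_t$ maximize $q_t=-d+t\eta$ on $K\cap B$. Comparison with $y$ gives
\[
0\le d(x_t)\le t\big(\eta(x_t)-\eta(y)\big).
\]
So $x_t\to y$ and $d(x_t)=o(t)$ as $t\to0$. At $x_t$, using \eqref{ric} and the hypothesis, we find
\begin{align*}
\cK[q_t]&\ge-\Delta d(x_t)+t\,\tr_{T_yS}D^2\eta-Ct|D\eta(y)|-o(t),\\
f(x_t,Dq_t/|Dq_t|)&\le-\Delta d(x_t)+Ct|D\eta(y)|+o(t),
\end{align*}
with $C$ independent of $a$. Since $K$ is trapped, $\tr_{T_yS}D^2\eta\le2C|D\eta(y)|$. After division by $\eta(y)$, the left side grows like $a^2$ and the right side like $a$. This is a contradiction for large $a$.
\end{proof}

\begin{theorem}\label{thm:trap}
Suppose that \eqref{serrin} holds and that $K\subset\bar\Omega$ is $f$-trapped. If $\lambda$ and $k$ are large, there is no $u\in C^2(\Omega)\cap C(\bar\Omega)$ with
\[
H[u]=F(x,\nu_u)+\lambda\sqrt{1+u^2}\;r\ \text{ in }\Omega,\qquad u=k\ \text{ on }\pa\Omega .
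\]
\end{theorem}

\begin{proof}
Suppose that $u$ exists, with $\lambda>\max|F|$ and $k\ge1$. Then $u$ has no interior minimum, so $u\ge k$. We shall find a point where
\begin{equation}\label{goal}
H[u]\le F(x,\nu_u)+C\,u\,r ,
\end{equation}
with $C$ independent of $\lambda$ and $u$. This is a contradiction once $\lambda>C$.

\emph{Case 1: $K\subset\Omega$.} Put $\theta=0$ and $\rho=\dist(\cdot,K)$.

\emph{Case 2: $K$ meets a component $S$ of $\pa\Omega$.} Put $\theta=1$ and $\rho=\dist(\cdot,S)$. On $S$ we have $H_{\pa\Omega}=f(\cdot,\gamma)$ by Lemma \ref{lem:hopf}, and $-H_{\pa\Omega}\le f(\cdot,-\gamma)$ by \eqref{serrin}. So \eqref{ric} gives
\begin{equation}\label{twosided}
\pm\Delta\rho\le f(x,\pm D\rho)+C\rho\qquad\text{in $\Omega$ near }S .
\end{equation}

Take $k$ so large that $2/k$ is less than the injectivity radius. In Case 1 we also require that $\{\rho\le2/k\}$ miss $\pa\Omega$. In Case 2 we require that it meet $\pa\Omega$ only in $S$, and that $\rho=d$ be $C^2$ and satisfy \eqref{twosided} on $\Omega\cap\{\rho\le2/k\}$.

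Consider on $\bar\Omega$ the function
\[
\Phi=e^{-u^2}\Big(\frac1{u^2}-\Big(\rho-\frac\theta u\Big)^2\Big).
\]
It is positive exactly where $|\rho u-\theta|<1$. So $\Phi\le0$ on $\pa\Omega$, while $\Phi>0$ on $K$ in Case 1 and at points of $\Omega$ near $S$ in Case 2. Let $\eps=\max\Phi>0$ be attained at $x_0\in\Omega$. Then $\rho(x_0)<2/k$. The function
\[
Q(x,z)=\Big(\rho(x)-\frac\theta z\Big)^2-\frac1{z^2}+\eps e^{z^2}
\]
is nonnegative on the graph of $u$ and vanishes at $(x_0,u(x_0))$. All quantities below are evaluated at this point. With $s=\rho-\theta/z$ and $\tau=\eps e^{z^2}$ we have
\begin{equation}\label{st}
s^2+\tau=z^{-2},\qquad z\ge1 .
\end{equation}

Suppose first that $\rho(x_0)=0$, which occurs only in Case 1. Replace $\rho$ in $Q$ by the larger function $\dist(\cdot,x_0)$, which makes $Q$ smooth. Then $Q_z\ge2z\tau=2/z$. Lemma \ref{lem:touch} gives $r=1$ and $H[u]\le2n/Q_z\le nz$, which implies \eqref{goal}.

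Now let $\rho(x_0)>0$. In Case 1, the $C^2$ function $\vp=(u^{-2}-\eps e^{u^2})^{1/2}$ touches $\rho$ from below at $x_0$. We replace $\rho$ by $\vp$ in $Q$ and keep the name $\rho$. Then $Q$ vanishes on the graph near $x_0$. In both cases $Q$ is now $C^2$, its restriction to the graph has a local minimum at our point, and $|D\rho|=1$ there.

Let $\xi=\pm D\rho$ be such that $sD\rho=|s|\xi$. Lemma \ref{lem:dist} in Case 1, and \eqref{twosided} in Case 2, give
\begin{equation}\label{hess}
s\,\tr_{\xi^\perp}D^2\rho\le|s|\big(f(x_0,\xi)+C\rho\big),\qquad s\,D^2\rho(\xi,\xi)\le0 .
\end{equation}
Regard $Q$ as a function of $(\rho,z)$. Then $Q_\rho=2s$, $Q_{\rho\rho}=2$ and $0\le Q_{\rho z}\le2$. Since $\rho\le1/z$ when $\theta=0$, we also have
\begin{equation}\label{Qz}
\begin{split}
Q_z&=\frac{2\theta\rho}{z^2}+\frac{2(1-\theta)}{z^3}+2z\tau\ge\frac{2\rho}{z^2}+2z\tau,\\
Q_{zz}&\le(2+4z^2)\tau\le3zQ_z .
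\end{split}
\end{equation}
Let $W=|\bar DQ|$, so that $W^2\ge4s^2+4z^2\tau^2$. By \eqref{st}, one of $s^2$ and $\tau$ is at least $z^{-2}/2$. Hence $W\ge1/z$.

By Lemma \ref{lem:touch}, $\nu_u=(|X|\xi,r)$ with $|X|=2|s|/W$ and $r=Q_z/W$. The tangent space of the graph is spanned by $\xi^\perp\subset T_{x_0}N$ and the unit vector $(r\xi,-|X|)$. The same lemma, with \eqref{hess} and \eqref{Qz}, therefore gives
\[
W\,H[u]\le2|s|\big(f(x_0,\xi)+C\rho\big)+2r^2+4r+3zQ_z .
\]
By \eqref{st} and \eqref{Qz}, $2|s|\rho\le2\rho/z\le zQ_z$. Dividing by $W$, we obtain
\[
H[u]\le|X|f(x_0,\xi)+(C+9)\,z\,r .
\]
Finally, $1-|X|\le r$ and $F$ is Lipschitz, so $|X|f(x_0,\xi)\le F(x_0,\nu_u)+C'r$. This proves \eqref{goal}.
\end{proof}

\subsection{The Osgood condition is optimal}

\begin{pro}\label{pro:fast}
Let $g$ be a growth function with $\int^\infty dz/g<\infty$, and let $\mu=\max|F|$. For large $k$, the equation $H[u]=F+(g(|u|)+\mu)\,r$ has no solution in $C^2(\Omega)\cap C(\bar\Omega)$ with $u=k$ on $\pa\Omega$.
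\end{pro}

\begin{proof}
A solution has no interior minimum, so $u\ge k$. For $z\ge1$ put $p(z)=\int_{z-1}^zdt/g(t)$. This function is $C^1$, nonincreasing and integrable, and $gp\ge1$. Fix a small ball $B=B_R(y)\Subset\Omega$ and let $q=\dist(\cdot,y)^2$. Put $C_0=n\max_{\bar B}|D^2q|$ and fix $A>C_0+2\mu R$. Take $k\ge1$ with $A\int_k^\infty p<R^2$.

On the graph of $u$, the function $Q=q(x)-A\int_z^\infty p$ is negative over $y$ and positive over $\pa B$. So it has a minimum over an interior point of $B$. Since $Q_z=Ap>0$ and $Q_{zz}\le0$, Lemma \ref{lem:touch} gives $WH[u]\le C_0$ there. On the other hand $Wr=Ap$ and $W\le2R+Ap$, so the equation gives
\[
WH[u]\ge-\mu W+(g+\mu)Ap\ge A-2\mu R .
\]
This contradicts the choice of $A$.
\end{proof}

\section{The main result}\label{sec:main}

The general existence theorem allows the horizontal part of $G$ to depend on the height. It also allows different hypotheses at $z=+\infty$ and $z=-\infty$.

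\begin{theorem}\label{thm:main}
Let $n\ge2$, let $G$ be admissible, and let $\psi\in C(\pa\Omega)$ satisfy \eqref{serrinG}. Suppose that there are $k\ge0$ and a Lipschitz function $h$ on $\cS$ for which one of the following holds over $\bar\Omega$.
\begin{enumerate}
\item[(i)] $G\le h$ for $z\ge k$, where $h$ has no cap and $h(\cdot,\gamma)\le H_{\pa\Omega}$.
\item[(ii)] $G\le h+g(z)r$ for $z\ge k$, where $g$ is an Osgood function and $\bar\Omega$ contains no $h|_{r=0}$-trapped set.
\end{enumerate}
Suppose that $\check G$ also satisfies {\rm(i)} or {\rm(ii)}, possibly with other $k,h,g$. Then \eqref{DP} has a solution.
\end{theorem}

\begin{proof}
We may use the same $k\ge\max|\psi|$ for $G$ and $\check G$. For $m\ge k$ let $z_m$ be the point of $[-m,m]$ nearest to $z$, and set
\[
G^m(x,z,\nu)=G(x,z_m,\nu)-(z-z_m)\,r .
\]
This function is admissible and satisfies \eqref{serrinG}. It also satisfies the sign conditions of Theorem \ref{thm:aux} for suitable $a,b$. So the Dirichlet problem for $G^m$ and $\psi$ has a solution $u_m\in C^2(\Omega)\cap C(\bar\Omega)$. The upper bound in (i) or (ii) passes from $G$ to $G^m$, because $g$ is nondecreasing.

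In case (ii), Theorem \ref{thm:osg} bounds $u_m$ above independently of $m$. In case (i), Theorem \ref{thm:alt} gives a bounded $w$ with $H[w]>h(x,\nu_w)$. Adding a constant, we assume $w\ge k$. A positive supremum of $u_m-w$ would be attained in $\Omega$, at a point where $u_m>k$. There Lemma \ref{lem:touch} would give $h\ge H[u_m]\ge H[w]>h$. So $u_m\le w$.

The same argument for $\check G$ and $-u_m$ gives a lower bound independent of $m$. For large $m$ we thus have $|u_m|\le m$, and $u_m$ solves \eqref{DP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Assume (a), and let $\sgn(z)\phi\ge-\lambda$. For $z\ge1$ we have $G\le F+\lambda r$ and $\check G\le\check F+\lambda r$. By Theorem \ref{thm:alt}, neither of these two bounds has a cap. So Theorem \ref{thm:main}(i) gives (b). Clearly (b) implies (c).

Statement (c) is unchanged when $F$ is replaced by $\check F$. Applying Propositions \ref{pro:serrin} and \ref{pro:cap} to both functions, we see that (c) implies \eqref{serrin} and excludes $f$-domains and $\check f$-domains with $C^2$ boundary. For $n\le7$ there are no others, by Theorem \ref{thm:gmt}.
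\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Theorem \ref{thm:main}(ii), with $h=F$ and $h=\check F$, shows that (a) implies (b). Statement (b) implies (c), since $(1+|\lambda|)(1+z)$ is an Osgood function.

Assume (c), which is again unchanged when $F$ is replaced by $\check F$. For $\lambda>0$, a solution with $\phi=-\lambda\sqrt{1+z^2}$ satisfies $H[u]\ge F+\lambda r$. So Proposition \ref{pro:serrin}, applied to $F$ and $\check F$, gives \eqref{serrin}. Theorem \ref{thm:trap} then excludes both kinds of trapped sets. The final assertion is Proposition \ref{pro:fast}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Uniqueness is part of Lemma \ref{lem:smp}. If $u$ is a solution and $k\ge\max|u|$, then $H[u]\ge G(x,k,\nu_u)$ and $H[-u]\ge\check G(x,k,\nu_{-u})$. By the same lemma there are no caps.

Conversely, suppose that there are no caps for some $k$. By monotonicity this remains true for larger $k$, so we may assume $k\ge\max|\psi|$. Then $h=G(\cdot,k,\cdot)$ satisfies $h(\cdot,\gamma)\le G(\cdot,\psi,\gamma)\le H_{\pa\Omega}$, and $G\le h$ for $z\ge k$. The same holds for $\check G$. So Theorem \ref{thm:main}(i) applies.
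\end{proof}

\begin{cor}\label{cor:speed}
Let $F$ be Lipschitz and satisfy \eqref{serrin}. There are $\lambda_-\in[-\infty,\infty)$ and $\lambda_+\in(-\infty,\infty]$ such that, for every $\psi\in C(\pa\Omega)$, problem \eqref{DP} with $G=F+\lambda r$ is solvable if and only if $\lambda_-<\lambda<\lambda_+$.

If $\lambda_+$ is finite, then $H[v]=F+\lambda_+r$ has a solution on an open $f$-domain $U$ with $v\to-\infty$ at $\pa U$. If $\lambda_-$ is finite, then $H[v]=F+\lambda_-r$ has a solution on an open $\check f$-domain $U$ with $v\to+\infty$ at $\pa U$.
\end{cor}

\begin{proof}
Let $I$ be the set of $\lambda$ for which $F+\lambda r$ has no cap. It is closed under decreasing $\lambda$. It contains every $\lambda<-\max|F|$, since $H[v]\ge0$ and $r=1$ at the maximum of a cap $v$. It is open, by Theorem \ref{thm:alt}(1) and Lemma \ref{lem:smp}. So $I=(-\infty,\lambda_+)$ for some $\lambda_+$. Define $-\lambda_-$ in the same way from $\check F$. Theorem \ref{thm:C} gives the first assertion.

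If $\lambda_+$ is finite, Theorem \ref{thm:alt}(2) gives a cap over an $f$-domain with $H[v]=F+(\lambda_+-c)r$ and $c\ge0$. Then $\lambda_+-c\notin I$, so $c=0$. The case of $\lambda_-$ is symmetric.
\end{proof}

\appendix
\section{Two estimates for mean curvature equations}\label{app}

The first estimate follows Korevaar's method \cite{Kor}; see also \cite{Spr,Eic}. The second uses Serrin's logarithmic barrier, as in \cite[Theorem A.3]{Z22}. We give proofs because $G$ is only Lipschitz and is not monotone.

\begin{lem}\label{lem:grad}
Let $B=B_R(x_0)$, with $R$ at most half the injectivity radius of $N$, and let $\ell>0$. Suppose that $u\in C^2(B)$ solves $H[u]=G(x,u,\nu_u)$ and $u\le u(x_0)+\ell$. If $G$ has constant $L$ on $[u(x_0)-\ell,u(x_0)+\ell]$, then
\[
|Du(x_0)|\le C(N,R,\ell,L).
\]
Consequently, uniformly bounded solutions of admissible equations with uniform constants are locally bounded in $C^{2,\alpha}$, for every $\alpha<1$.
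\end{lem}

\begin{proof}
The last assertion follows from the first by the interior H\"older gradient estimate \cite[Theorem 13.1]{GT} and the Schauder estimates. For the first, put
\[
q=\frac12+\frac{z-u(x_0)}{2\ell}-\frac{2\dist(x,x_0)^2}{R^2}.
\]
Let $\Sigma_+$ be the part of the graph where $q>0$. It is relatively compact in the graph and lies in the slab $|z-u(x_0)|\le\ell$. There $u\in W^{3,p}_{\rm loc}$ for all finite $p$, by \cite[Theorem 9.19]{GT}.

In this proof $\nabla$, $\Delta$ and $A$ denote the gradient, Laplacian and shape operator of the graph. Let $T=(-rX,1-r^2)$ be the tangential part of $\pa_z$. Then $\bar D_T\nu_u=\nabla r$, and the Jacobi identity
\[
\Delta r=-\big(|A|^2+\overline{\rm Ric}(\nu_u,\nu_u)\big)r+\la\nabla H[u],T\ra
\]
holds almost everywhere. Along $T$, the base point moves with speed at most $r$, the normal moves with speed $|\nabla r|$, and the height increases at a rate in $[0,1]$. So \eqref{adm} gives $\la\nabla H[u],T\ra\le2Lr+L|\nabla r|$. Hence
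\[
\Delta r\le Cr+C|\nabla r|\qquad\text{a.e. in }\Sigma_+ .
\]

Let $\eta=e^{\kappa q}-1$ with $\kappa\ge1$, and let $p_0$ be a maximum point of $\log(\eta/r)$ on $\Sigma_+$. Almost everywhere,
\[
\Delta\log\frac\eta r\ge\frac{\Delta\eta}\eta-\frac{|\nabla\eta|^2}{\eta^2}+\frac{|\nabla r|^2}{r^2}-C-C\frac{|\nabla r|}r .
\]
The right side is continuous. By the strong maximum principle it cannot be positive at $p_0$. Since $\nabla r/r=\nabla\eta/\eta$ at $p_0$, we get $\Delta\eta\le C\eta+C|\nabla\eta|$ there.

Both $|\nabla q|$ and $|\Delta q|$ are bounded, because $|H[u]|\le L$. It follows that $\kappa|\nabla q|^2\le C'$ at $p_0$, with $C'$ independent of $\kappa$. On the other hand,
\[
|\nabla q|\ge\la\nabla q,T\ra\ge\frac{1-r^2}{2\ell}-\frac{4r}R\ge\frac1{4\ell}\qquad\text{if } r\le r_0=r_0(R,\ell).
\]
Fixing $\kappa>16\ell^2C'$ forces $r(p_0)>r_0$. Since $q\le1$, we conclude that $(e^{\kappa/2}-1)\,\omega(x_0)\le e^\kappa/r_0$.
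\end{proof}

\begin{lem}\label{lem:bar}
Let $\vp:N\to[a,b]$ be $C^2$ and let $L>0$. There are $d_0>0$ and a function $w$, of class $C^2$ near the collar $\{0\le d\le d_0\}$, with the following properties.
\begin{enumerate}
\item $w=\vp$ on $\pa\Omega$, $w\ge\vp$ on the collar, and $w>b$ on $\{d=d_0\}$.
\item If $G$ has constant $L$ on $[a,b]$ and $G(\cdot,\vp,\gamma)\le H_{\pa\Omega}$ on $\pa\Omega$, then $H[w](x)>G(x,z,\nu_w(x))$ whenever $0\le d(x)\le d_0$ and $\vp(x)\le z\le b$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $w=\vp+\chi(d)$, where $\chi(s)=\mu^{-1}\log(1+\kappa s)$, $\mu\ge1$ and $\kappa\ge1/d_0$. Below, $C$ is independent of $\mu$, $\kappa$ and $d_0$. On the collar,
\[
\chi''=-\mu\chi'^2,\qquad d\,\chi'\le1,\qquad\chi'\ge\frac1{2\mu d_0},\qquad|\omega-\chi'|\le C .
\]
Given $\mu$, take $d_0$ so small that $\omega\le2\chi'$. Then $d\le2r$ and $|\nu_w-(-Dd,0)|\le Cr$. Write $\nu_w=(X,r)$. We have $D^2d(X,X)=r^2D^2d(D\vp,D\vp)$ and $1-\la X,Dd\ra^2\ge r^2$. Hence
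\[
H[w]=-r\big(\Delta w-D^2w(X,X)\big)\ge-\Delta d-Cr+\mu\chi'^2r^3 .
\]
Let $y\in\pa\Omega$ be nearest to $x$. By \eqref{ric} and $\chi'r\ge\frac12$,
\[
H[w](x)\ge H_{\pa\Omega}(y)+(\mu/4-C)\,r .
\]
For $\vp(x)\le z\le b$, condition \eqref{adm} and the Lipschitz bound give
\[
G(x,z,\nu_w)\le G(x,\vp(x),\nu_w)+Cr\le G(y,\vp(y),\gamma)+C'r\le H_{\pa\Omega}(y)+C'r .
\]
So (2) holds once $\mu$ is large. Having fixed $\mu$ and then $d_0$, take $\kappa$ so large that $\chi(d_0)>b-a$. This gives (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS1} Y.~N. Alvarez and R. S\'a Earp, \emph{Sharp solvability criteria for Dirichlet problems of mean curvature type in Riemannian manifolds: non-existence results}, Calc. Var. Partial Differential Equations \textbf{58} (2019), 197.

\bibitem{AS2} Y.~N. Alvarez and R. S\'a Earp, \emph{Existence Serrin type results for the Dirichlet problem for the prescribed mean curvature equation in Riemannian manifolds}, arXiv:1902.10774.

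\bibitem{BP} G. Barles and B. Perthame, \emph{Exit time problems in optimal control and vanishing viscosity method}, SIAM J. Control Optim. \textbf{26} (1988), 1133--1148.

\bibitem{BPT} G. Barles, A. Porretta and T. Tabet Tchamba, \emph{On the large time behavior of solutions of the Dirichlet problem for subquadratic viscous Hamilton--Jacobi equations}, arXiv:0912.3506.

\bibitem{Ber} M. Bergner, \emph{On the Dirichlet problem for the prescribed mean curvature equation over general domains}, arXiv:0712.0966.

\bibitem{BDL} I. Birindelli, F. Demengel and F. Leoni, \emph{Ergodic pairs for singular or degenerate fully nonlinear operators}, arXiv:1712.02671.

\bibitem{CHH} J.-B. Casteras, E. Heinonen and I. Holopainen, \emph{Dirichlet problem for $f$-minimal graphs}, J. Anal. Math. \textbf{138} (2019), 917--950.

\bibitem{Eic} M. Eichmair, \emph{The Plateau problem for marginally outer trapped surfaces}, J. Differential Geom. \textbf{83} (2009), 551--583.

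\bibitem{GZ} Q. Gao and H. Zhou, \emph{The area minimizing problem in conformal cones}, arXiv:2001.06207.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{Giu} E. Giusti, \emph{On the equation of surfaces of prescribed mean curvature. Existence and uniqueness without boundary conditions}, Invent. Math. \textbf{46} (1978), 111--137.

\bibitem{JS} H. Jenkins and J. Serrin, \emph{The Dirichlet problem for the minimal surface equation in higher dimensions}, J. Reine Angew. Math. \textbf{229} (1968), 170--187.

\bibitem{Kor} N. Korevaar, \emph{An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math. \textbf{45}, Part 2 (1986), 81--89.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints}, Math. Ann. \textbf{283} (1989), 583--630.

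\bibitem{Mag} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. \textbf{79} (1981), 231--260.

\bibitem{Ser} J. Serrin, \emph{The problem of Dirichlet for quasilinear elliptic differential equations with many independent variables}, Philos. Trans. Roy. Soc. London Ser. A \textbf{264} (1969), 413--496.

\bibitem{Spr} J. Spruck, \emph{Interior gradient estimates and existence theorems for constant mean curvature graphs in $M^n\times\R$}, Pure Appl. Math. Q. \textbf{3} (2007), 785--800.

\bibitem{Tam} I. Tamanini, \emph{Boundaries of Caccioppoli sets with H\"older-continuous normal vector}, J. Reine Angew. Math. \textbf{334} (1982), 27--39.

\bibitem{Whi} B. White, \emph{Controlling area blow-up in minimal or bounded mean curvature varieties}, J. Differential Geom. \textbf{102} (2016), 501--535.

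\bibitem{Z19} H. Zhou, \emph{Generalized solutions to the Dirichlet problem of translating mean curvature equations}, arXiv:1902.01512.

\bibitem{Z22} H. Zhou, \emph{A blow-up method to prescribed mean curvature graphs with fixed boundaries}, arXiv:2208.07213.

\end{thebibliography}
\end{document}
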